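\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Supp}{Supp}
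\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Thick}{Thick}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bunit}{\bar{\unit}}
\newcommand{\hunit}{\hat{\unit}}
\newcommand{\bA}{\bar{\cA}}
\newcommand{\AB}{\bA_{\cB}}
\newcommand{\AC}{\bA_{\cC}}
\newcommand{\EB}{E_{\cB}}
\newcommand{\fp}{^{\mathrm{fp}}}
\newcommand{\Spch}{\Spc^{\mathrm{h}}}
\newcommand{\SpchT}{\Spch(\cT^c)}
\newcommand{\Suppn}{\Supp^{\mathrm{n}}}
\newcommand{\Loct}{\Loc^{\otimes}}
\newcommand{\Thickt}{\Thick^{\otimes}}
\newcommand{\potimes}[1]{^{\otimes #1}}
\newcommand{\SET}[2]{\big\{\,#1\,\big|\,#2\,\big\}}
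\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Generation and base change for homological support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homological prime lies in the support of a big object exactly when the associated weak ring lies in the thick tensor-ideal of that object. We prove this, deduce that homological support commutes with every base change, and compare it with the naive support.
\end{abstract}

\subjclass[2020]{18G80; 18M05, 55U35}
\keywords{Tensor-triangular geometry, homological support, base change, stratification}

\maketitle

\tableofcontents

\section{Introduction}

\begin{Hyp}
\label{Hyp:big}
Throughout, $\cT$ is a \emph{big tt-category}, that is, a rigidly-compactly generated tensor-triangulated category, and $\cT^c$ is its subcategory of compact objects. A \emph{geometric functor} is a coproduct-preserving tt-functor between big tt-categories.
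\end{Hyp}

Balmer~\cite{Bal20b} attaches a pure-injective weak ring $\EB\in\cT$ to each point $\cB$ of the homological spectrum $\SpchT$ and defines the support of an object $X\in\cT$ by
\[
\Supp(X)=\SET{\cB\in\SpchT}{[X,\EB]\neq0},
\]
where $[-,-]$ is the internal hom. His main theorem says that $\Supp$ extends the support of compact objects, respects coproducts and triangles, and satisfies the Tensor-Product Formula $\Supp(X\otimes Y)=\Supp(X)\cap\Supp(Y)$. We strengthen it as follows. Write $\Thickt(X)$ and $\Loct(X)$ for the thick and the localizing $\otimes$-ideal of $\cT$ generated by~$X$, and put $\Supp(\cL)=\bigcup_{X\in\cL}\Supp(X)$.

\begin{Thm}[Section~\ref{sec:generation}]
\label{Thm:main}
The following hold in every big tt-category~$\cT$.
\begin{enumerate}[\rm(a)]
\item
\label{it:main-gen}
Generation: for every $X\in\cT$ and every $\cB\in\SpchT$,
\[
\cB\in\Supp(X)\iff\EB\in\Thickt(X)\iff\EB\in\Loct(X).
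\]
\item
\label{it:main-bc}
Base change: for every geometric functor $F\colon\cT\to\cS$ and every $X\in\cT$,
\[
\Supp(F(X))=\Spch(F)^{-1}\big(\Supp(X)\big).
\]
\item
\label{it:main-cap}
Intersections: $\Supp(\bigcap_i\cL_i)=\bigcap_i\Supp(\cL_i)$ for every family of thick $\otimes$-ideals $\cL_i$ of~$\cT$.
\item
\label{it:main-min}
Minimality: suppose that $\sigma$ assigns subsets of $\SpchT$ to objects of~$\cT$, and that for every~$\cB$ the objects $X$ with $\cB\notin\sigma(X)$ form a thick $\otimes$-ideal not containing~$\EB$. Then $\Supp(X)\subseteq\sigma(X)$ for every~$X$.
\end{enumerate}
\end{Thm}

Part~\eqref{it:main-gen} contains the Tensor-Product Formula (Remark~\ref{Rem:TPF}). It also describes the support without the internal hom, and it shows that coproducts are never needed to build $\EB$ from~$X$.

Let us place these statements in the literature. Part~\eqref{it:main-bc} is known as the Avrunin--Scott identity. Barthel, Heard, Sanders and Zou~\cite{BHSZ} prove it under the \emph{detection} hypothesis that only the zero object has empty support. That hypothesis fails whenever there is a non-zero $\otimes$-nilpotent object, for instance in the stable homotopy category.

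The same authors call $\cT$ \emph{homologically stratified} if $\Supp$ induces a bijection between the localizing $\otimes$-ideals of~$\cT$ and the subsets of~$\SpchT$. They show that this amounts to two conditions: the minimality of every $\Loct(\EB)$, and the \emph{local-to-global principle}
\begin{equation}
\label{eq:LGP}
\Loct(X)=\Loct\big(X\otimes\EB\mid\cB\in\Supp(X)\big)\qquad\text{for all }X\in\cT.
\end{equation}
They can drop the first condition when $\cT$ has enough tt-fields, as derived categories of commutative rings do~\cite[Theorems~B and~C]{BHSZ}. However, Barthel, Hyslop and Ramzi~\cite{BHR} have shown that there need not be enough tt-fields. We remove the assumption.

\begin{Cor}[Corollary~\ref{Cor:strat}]
A big tt-category is homologically stratified if and only if it satisfies the local-to-global principle~\eqref{eq:LGP}.
\end{Cor}

Our method is to treat the unit $\bunit$ of the homological residue field $\AB$ as a commutative ring whose ideals are its subobjects. This ring is local, and every finitely generated proper ideal is nilpotent. A prime $\cB$ turns out to lie in $\Supp(X)$ exactly when some `element' of $X$ has a nilpotent annihilator.

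The maximal ideal $\gm_\cB$ of $\bunit$ also settles a question left open in~\cite[Remark~3.15]{Bal20b}. The proof of the Tensor-Product Formula given there rests on the unique maximal localizing $\otimes$-ideal $\cB'$ of $\cT^c$-modules containing~$\cB$, and no example was known in which $\cB'$ differs from the localizing subcategory $\Loc(\cB)$ generated by~$\cB$.

\begin{Thm}[Theorems~\ref{Thm:dichotomy} and~\ref{Thm:example}]
We have $\cB'=\Loc(\cB)$ if and only if $\gm_\cB$ is nilpotent. There is a non-zero big tt-category in which this fails for every~$\cB$.
\end{Thm}

The best possible form of Balmer's theorem would say that $\Supp$ agrees with the \emph{naive support}
\[
\Suppn(X)=\SET{\cB\in\SpchT}{X\otimes\EB\neq0},
\]
which always contains it. The two are known to agree on weak rings~\cite{Bal20b}, under detection or with enough tt-fields~\cite{BHSZ}, and for modules over rational $\mathbb{E}_\infty$-rings~\cite{BHR}. They agree in all known examples~\cite{BCHSZ}. We do not decide whether they always agree. We do reduce the problem to compact objects, and we prove the case $X=Y$ of the Tensor-Product Formula for~$\Suppn$ whenever $\cT$ has a model.

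\begin{Thm}[Theorems~\ref{Thm:naive} and~\ref{Thm:square}]
\label{Thm:naive-intro}
\leavevmode
\begin{enumerate}[\rm(a)]
\item
We have $\Supp=\Suppn$ if and only if $\Suppn$ satisfies the Tensor-Product Formula. This happens if and only if, for every~$\cB$, there is a map $h\colon z\to\unit$ in~$\cT^c$, non-zero in~$\AB$, with the following property: for every exact triangle $y\xto{g}\unit\xto{f}x\to\Sigma y$ in~$\cT^c$, one of $h\otimes g$ and $h\otimes f$ vanishes in~$\AB$.
\item
If $\cT$ is the homotopy category of a presentably symmetric monoidal stable $\infty$-category, then $\Suppn(X\otimes X)=\Suppn(X)$ for every $X\in\cT$.
\end{enumerate}
\end{Thm}

Thus $\otimes$-nilpotent objects, which are the obvious candidates for separating the two supports, cannot do so in the presence of a model. The proof uses the connectivity of matching complexes. All other general results of the paper need only Hypothesis~\ref{Hyp:big}.

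\section{Residue fields}
\label{sec:residue}

This section collects what we use from~\cite{Bal20b}, whose numbering we follow. Much of it goes back to~\cite{BKS19,Bal20a}.

\begin{Rec}
\label{Rec:modules}
Let $\cA$ be the Grothendieck category of additive functors from $(\cT^c)^{\mathrm{op}}$ to abelian groups, with Day convolution. Restricted Yoneda, $X\mapsto\hat X$, is a homological, coproduct-preserving tensor functor $\cT\to\cA$. For $c$ compact we have $\Hom(c,X)\cong\Hom(\hat c,\hat X)$. The objects $\hat c$ are finitely presented and projective, and they generate~$\cA$. Every $\hat X$ is the filtered colimit of the $\hat x$ over all maps $x\to X$ with $x$ compact. See~\cite[\S\,2]{Bal20b}.
\end{Rec}

\begin{Rec}
\label{Rec:residue}
A point $\cB\in\SpchT$ is a maximal proper Serre $\otimes$-ideal of the category $\cA\fp$ of finitely presented objects. Its residue field is the Gabriel quotient $Q\colon\cA\to\AB=\cA/\Loc(\cB)$. We write $\bar X=Q(\hat X)$, and likewise for maps. By~\cite[2.9, 2.11, 2.14 and~3.4]{Bal20b}:
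\begin{enumerate}[\rm(a)]
\item
\label{it:res-flat}
$\AB$ is a locally coherent Grothendieck category with a colimit-preserving tensor product, and $Q$ is an exact, colimit-preserving tensor functor. Every $\bar X$ is flat. For $c\in\cT^c$, the objects $\bar c$ are rigid and finitely presented, and they generate~$\AB$.
\item
\label{it:res-simple}
$\AB\fp$ is non-zero, and its only non-zero Serre $\otimes$-ideal is $\AB\fp$ itself.
\item
\label{it:res-E}
There is a map $\eta\colon\unit\to\EB$ in~$\cT$ such that $\bar\eta$ is an injective hull. For all $X\in\cT$ and $M\in\cA$, the natural maps
\[
\Hom(X,\EB)\to\Hom(\bar X,\bar E_\cB)\quad\text{and}\quad\Hom(M,\hat E_\cB)\to\Hom(Q(M),\bar E_\cB)
\]
are bijective.
\item
\label{it:res-weak}
$\EB\otimes\eta$ is a split monomorphism. Also, $\bar X=0$ if and only if $X\otimes\EB=0$.
\end{enumerate}
\end{Rec}

\begin{Rec}
\label{Rec:support}
The subcategory $\cB'=\SET{M\in\cA}{[M,\hat E_\cB]=0}$ is the unique maximal proper localizing $\otimes$-ideal of~$\cA$ containing~$\cB$, by~\cite[Theorem~3.11]{Bal20b}. We have $\Supp(\EB)=\{\cB\}$ by~\cite[Example~4.8]{Bal20b}. Together with the Tensor-Product Formula, this gives $\Supp(X)\subseteq\Suppn(X)$.
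\end{Rec}

\begin{Rec}
\label{Rec:functor}
A geometric functor $F\colon\cT\to\cS$ preserves compact objects. It induces an exact, colimit-preserving tensor functor $\hat F$ on module categories, with $\hat F(\hat X)\cong\widehat{F(X)}$. Let $\cC\in\Spch(\cS^c)$, with residue field~$\AC$, and let $\cB=\Spch(F)(\cC)$. By~\cite[Proposition~5.5 and Lemma~5.6]{Bal20b}, $\hat F$ descends to an exact, colimit-preserving tensor functor
\[
\bar F\colon\AB\to\AC
\]
which kills no non-zero object.
\end{Rec}

\section{Ideals of the unit}
\label{sec:ideals}

We fix $\cB\in\SpchT$ and abbreviate $\bA=\AB$ and $E=\EB$.

\begin{Def}
An \emph{ideal} is a subobject $I\subseteq\bunit$ in~$\bA$. For $M\in\bA$ we let $IM$ be the image of $I\otimes M\to M$. Since the tensor product preserves colimits, $I(JM)=(IJ)M$, and the product of ideals is associative, commutative and distributive over arbitrary sums. In particular there is a largest ideal $\Ann(I)$ whose product with $I$ is zero. For maps $g$ and $g'$ with target~$\bunit$, we have $\im(g\otimes g')=\im(g)\im(g')$.

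We call an ideal $J$ \emph{finite} if $J=\im(\bar g)=\Ker(\bar f)$ for some exact triangle
\begin{equation}
\label{eq:triangle}
y\xto{\ g\ }\unit\xto{\ f\ }x\longrightarrow\Sigma y
\end{equation}
in~$\cT^c$. Finite ideals are finitely presented, and they are closed under finite sums and products. Every ideal is the directed union of its finite subideals, because its preimage in $\hunit$ is a quotient of a coproduct of objects $\hat y$ with $y$ compact.
\end{Def}

\begin{Lem}
\label{Lem:Ann}
Let $J$ be the finite ideal given by~\eqref{eq:triangle}. Then $\Ann(J)=\im(\bar f^\vee)$ is finite, and $\Ann(\Ann(J))=J$.
\end{Lem}

\begin{proof}
Put $K=\im(\bar f^\vee)$. For an ideal~$I$, the composite $I\to\bunit\to\bar x$ is adjoint to a map $I\otimes\bar x^\vee\to\bunit$ whose image is~$IK$. Hence $J=\Ann(K)$. So every finite ideal is an annihilator, and therefore equals its double annihilator. This applies to~$K$ as well, whence $\Ann(J)=K$.
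\end{proof}

The last implication in the next proof is a form of the argument behind the Nilpotence Theorem of~\cite{Bal20a}; see also~\cite[\S\,4]{BKS19}.

\begin{Prop}
\label{Prop:nil}
For an ideal~$I$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I$ is nilpotent.
\item $\Ann(I)\neq0$.
\item $I$ is contained in a proper finite ideal.
\end{enumerate}
\end{Prop}

\begin{proof}
If $I$ is nilpotent, then its last non-zero power lies in~$\Ann(I)$, where $I^0=\bunit$. If $\Ann(I)\neq0$, choose a non-zero finite ideal $K\subseteq\Ann(I)$. Then $I$ lies in $\Ann(K)$, which is proper and finite.

Finally let $J$ be a proper finite ideal. Consider the objects $M\in\bA\fp$ such that $J^nM=0$ for some~$n$. They are closed under subobjects, quotients and tensoring with~$\bA\fp$. They are also closed under extensions, with the exponents adding up. So they form a Serre $\otimes$-ideal, and it contains $\bunit/J\neq0$. By Recollection~\ref{Rec:residue}\,\eqref{it:res-simple} it contains~$\bunit$, which means that $J$ is nilpotent.
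\end{proof}

\begin{Cor}
\label{Cor:local}
There is a largest proper ideal $\gm=\gm_\cB$. Any two non-zero ideals have a non-zero intersection.
\end{Cor}

\begin{proof}
A sum of two nilpotent ideals is nilpotent, so the proper finite ideals form a directed family. Its union $\gm$ contains every proper ideal, and it is proper because $\bunit$ is finitely presented.

Let $D$ and $D'$ be non-zero ideals, which we may take to be finite. Then $\Ann(D)+\Ann(D')$ is nilpotent. Its annihilator is non-zero, and it lies in $D\cap D'$ by Lemma~\ref{Lem:Ann}.
\end{proof}

The ideals with zero annihilator play the role of the dense ideals in the Lambek torsion theory of a ring~\cite{Ste75}. This suggests the following result.

\begin{Thm}
\label{Thm:dichotomy}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\cB'=\Loc(\cB)$.
\item $\gm$ is nilpotent.
\item $\gm$ is finite.
\item $\bunit$ has a simple subobject.
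\end{enumerate}
\end{Thm}

\begin{proof}
Conditions~(ii) and~(iii) are equivalent by Proposition~\ref{Prop:nil}. By Lemma~\ref{Lem:Ann}, $\Ann$ is an order-reversing involution on finite ideals. So there is a maximal proper finite ideal exactly when there is a minimal non-zero one. The first condition is~(iii) and the second is~(iv).

Assume~(ii). We show that a localizing $\otimes$-ideal of~$\bA$ containing an object $M\neq0$ is all of~$\bA$; since the image of $\cB'$ in $\bA$ is proper, this gives~(i). There is a non-zero map $\bar c\to M$ with $c$ compact, hence a non-zero map $\bunit\to\bar c^\vee\otimes M$. The image of the latter surjects onto~$\bunit/\gm$. So our subcategory contains $\bunit/\gm$. It then contains each $\gm^i/\gm^{i+1}$, which is a quotient of $\gm^i\otimes(\bunit/\gm)$, and finally it contains~$\bunit$.

Assume that~(ii) fails, so that $\Ann(\gm)=0$. The image of any map $\bar c\otimes(\bunit/\gm)\to\bar E$ is killed by~$\gm$, so it meets $\bunit$ trivially. As $\bunit\subseteq\bar E$ is essential, the map is zero. Choose $M\in\cA$ with $Q(M)=\bunit/\gm$. By Recollection~\ref{Rec:residue}\,\eqref{it:res-E} we have $\Hom(\hat c\otimes M,\hat E)=0$ for all compact~$c$. Thus $M$ lies in~$\cB'$ but not in~$\Loc(\cB)$.
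\end{proof}

\section{Generation and base change}
\label{sec:generation}

\begin{Def}
An \emph{element} of an object $X\in\cT$ is a map $u\colon\unit\to c\otimes X$ with $c$ compact. Elements correspond by adjunction to maps from compact objects to~$X$. Given $\cB\in\SpchT$, the ideal $\Ker(\bar u)$ is the analogue of the annihilator of~$u$.
\end{Def}

\begin{Thm}
\label{Thm:generation}
For $X\in\cT$ and $\cB\in\SpchT$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\cB\in\Supp(X)$.
\item $X$ has an element $u$ such that the ideal $\Ker(\bar u)$ is nilpotent in~$\AB$.
\item $\EB\in\Thickt(X)$.
\item $\EB\in\Loct(X)$.
\end{enumerate}
\end{Thm}

\begin{proof}
We keep the notation $E=\EB$.

(i)$\Rightarrow$(ii). As $[X,E]\neq0$, there is a non-zero map $\varphi\colon c\otimes X\to E$ with $c$ compact. Then $\bar\varphi\neq0$ by Recollection~\ref{Rec:residue}\,\eqref{it:res-E}, so the image of $\bar\varphi$ meets the essential subobject $\bunit\subseteq\bar E$ non-trivially. Let $P$ be the pullback of $\hat\varphi$ and $\hat\eta$ in~$\cA$. Since $Q$ is exact, the map $Q(P)\to\bunit$ is non-zero. Now $P$ is a quotient of a coproduct of objects $\hat d$ with $d$ compact. We therefore find a compact object $d$ and maps in~$\cT$
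\[
\alpha\colon d\to\unit,\qquad\beta\colon d\to c\otimes X,\qquad\text{with}\quad\varphi\beta=\eta\alpha\quad\text{and}\quad\bar\alpha\neq0.
\]
Let $u\colon\unit\to d^\vee\otimes c\otimes X$ be adjoint to~$\beta$. Then $(d^\vee\otimes\varphi)\circ u=(d^\vee\otimes\eta)\circ\alpha^\vee$. The map $\bar d^\vee\otimes\bar\eta$ is a monomorphism by flatness, so $\Ker(\bar u)\subseteq\Ker(\bar\alpha^\vee)$. The latter ideal is finite and proper, hence nilpotent by Proposition~\ref{Prop:nil}.

(ii)$\Rightarrow$(iii). Complete $u$ to an exact triangle $W\xto{\xi}\unit\xto{u}c\otimes X\to\Sigma W$. The ideal $\im(\bar\xi)=\Ker(\bar u)$ is nilpotent, so $\bar\xi\potimes{n}=0$ for some $n\geq1$. By Recollection~\ref{Rec:residue}\,\eqref{it:res-E} we get $\eta\circ\xi\potimes{n}=0$ in~$\cT$. Hence $\eta$ factors through $C=\cone(\xi\potimes{n})$. The split monomorphism $E\otimes\eta$ then factors through $E\otimes C$, so $E$ is a direct summand of $E\otimes C$. Finally, $\xi\potimes{n}$ is a composite of $n$ maps with cones $W\potimes{i}\otimes c\otimes X$, for $0\leq i<n$. So $C\in\Thickt(X)$ by the octahedral axiom.

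(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). The objects $Y$ with $[Y,E]=0$ form a localizing $\otimes$-ideal. It does not contain~$E$, so it does not contain~$X$.
\end{proof}

\begin{Rem}
\label{Rem:TPF}
This proof uses neither $\cB'$ nor the Tensor-Product Formula, and it recovers the latter. Indeed, if $\EB$ lies in $\Thickt(X)$ and in $\Thickt(Y)$, then $\EB\otimes\EB$ lies in $\Thickt(X\otimes Y)$, and so does its direct summand~$\EB$. The opposite inclusion holds because $\Thickt(X\otimes Y)\subseteq\Thickt(X)\cap\Thickt(Y)$.
\end{Rem}

Condition~(ii) is well suited to base change, since both nilpotence and its failure survive an extension of residue fields.

\begin{Thm}
\label{Thm:base-change}
Let $F\colon\cT\to\cS$ be a geometric functor and let $X\in\cT$. Then $\Supp(F(X))=\Spch(F)^{-1}(\Supp(X))$.
\end{Thm}

\begin{proof}
Let $\cC\in\Spch(\cS^c)$ and $\cB=\Spch(F)(\cC)$, and let $\bar F\colon\AB\to\AC$ be as in Recollection~\ref{Rec:functor}. As $\bar F$ is an exact tensor functor, it takes ideals to ideals and $\bar F(I^n)=\bar F(I)^n$. As it kills no non-zero object, $I$ is nilpotent if and only if $\bar F(I)$ is. For an element $u$ of~$X$, the map $F(u)$ is an element of~$F(X)$ and $\Ker(\overline{F(u)})=\bar F(\Ker(\bar u))$. By Theorem~\ref{Thm:generation}, it follows that $\cB\in\Supp(X)$ implies $\cC\in\Supp(F(X))$.

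Conversely, let $\cC\in\Supp(F(X))$, and choose an element $v\colon\unit\to s\otimes F(X)$ with $\Ker(\bar v)$ nilpotent. Since $\hat F$ preserves colimits, $\widehat{F(X)}$ is the filtered colimit of the $\widehat{F(x)}$ over the maps $x\to X$ with $x$ compact. So the adjoint of~$v$ factors as
\[
s^\vee\xto{\ \gamma\ }F(x)\xto{F(\beta)}F(X)
\]
for some $\beta\colon x\to X$ with $x$ compact. Let $u\colon\unit\to x^\vee\otimes X$ be adjoint to~$\beta$. Then $v=(\gamma^\vee\otimes F(X))\circ F(u)$, and thus $\bar F(\Ker(\bar u))\subseteq\Ker(\bar v)$. Hence $\Ker(\bar u)$ is nilpotent and $\cB\in\Supp(X)$.
\end{proof}

The next corollary completes the proof of Theorem~\ref{Thm:main}.

\begin{Cor}
\label{Cor:ideals}
For every thick $\otimes$-ideal $\cL$ of~$\cT$ we have
\[
\Supp(\cL)=\SET{\cB\in\SpchT}{\EB\in\cL}.
\]
Consequently, parts~\eqref{it:main-cap} and~\eqref{it:main-min} of Theorem~\ref{Thm:main} hold.
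\end{Cor}

\begin{proof}
The formula follows from Theorem~\ref{Thm:generation} and from $\cB\in\Supp(\EB)$. Its right-hand side visibly commutes with intersections. For part~\eqref{it:main-min}, apply the formula to $\cL=\SET{X}{\cB\notin\sigma(X)}$ to get $\cB\notin\Supp(\cL)$.
\end{proof}

\begin{Rem}
If $\sigma$ is as in Theorem~\ref{Thm:main}\,\eqref{it:main-min} and also satisfies the Tensor-Product Formula, then $\cB\in\sigma(X)$ forces $\cB\in\sigma(X\otimes\EB)$, and so $X\otimes\EB\neq0$. Every such theory therefore lies between $\Supp$ and~$\Suppn$.
\end{Rem}

\begin{Cor}
\label{Cor:strat}
The category $\cT$ is homologically stratified if and only if it satisfies~\eqref{eq:LGP}.
\end{Cor}

\begin{proof}
For $S\subseteq\SpchT$ put $\cL(S)=\Loct(\EB\mid\cB\in S)$. The objects supported in~$S$ form a localizing $\otimes$-ideal and $\Supp(\EB)=\{\cB\}$, so $\Supp(\cL(S))=S$. Hence $\cT$ is homologically stratified if and only if $\cL=\cL(\Supp(\cL))$ for every localizing $\otimes$-ideal~$\cL$. It is equivalent to ask that $\Loct(X)=\cL(\Supp(X))$ for every~$X$.

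If $\cB\in\Supp(X)$, then $\cB\in\Supp(X\otimes\EB)$, and Theorem~\ref{Thm:generation} gives $\Loct(X\otimes\EB)=\Loct(\EB)$. So the right-hand side of~\eqref{eq:LGP} is always $\cL(\Supp(X))$.
\end{proof}

\section{The naive support}
\label{sec:naive}

We compare the two supports one prime at a time. The objects constructed in the proof below are infinite tensor products of the kind used by Neeman~\cite{Nee00}.

\begin{Thm}
\label{Thm:naive}
For $\cB\in\SpchT$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item For every $X\in\cT$, if $\bar X\neq0$ then $\cB\in\Supp(X)$.
\item For all $X,Y\in\cT$, if $\bar X\otimes\bar Y=0$ then $\bar X=0$ or $\bar Y=0$.
\item There is a non-zero finite ideal $D$ such that every finite ideal $J$ satisfies $DJ=0$ or $D\subseteq J$.
\end{enumerate}
\end{Thm}

Write $D=\im(\bar h)$ and take $J$ as in~\eqref{eq:triangle}. Then $DJ=0$ means $\bar h\otimes\bar g=0$, while $D\subseteq J$ means that $\bar f\circ\bar h$, which is $\bar h\otimes\bar f$, vanishes. So the theorem gives Theorem~\ref{Thm:naive-intro}\,(a).

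\begin{proof}
(i)$\Rightarrow$(ii) follows from the Tensor-Product Formula and $\Supp\subseteq\Suppn$.

(ii)$\Rightarrow$(iii). Suppose that~(iii) fails. We construct finite ideals $J_1,J_2,\ldots$, with annihilators $K_1,K_2,\ldots$, such that
\[
J_1\cdots J_r\neq0\qquad\text{and}\qquad K_1\cdots K_r\neq0\qquad\text{for all }r\geq0.
\]
Given $J_1,\dots,J_r$, Corollary~\ref{Cor:local} provides a non-zero finite ideal $D$ contained in both products. There is a finite ideal $J_{r+1}$ with $DJ_{r+1}\neq0$ and $D\not\subseteq J_{r+1}$. By Lemma~\ref{Lem:Ann}, the second condition says that $DK_{r+1}\neq0$. This continues the induction.

Choose triangles $y_i\xto{g_i}\unit\xto{f_i}x_i\to\Sigma y_i$ as in~\eqref{eq:triangle} for the~$J_i$. Let $X$ and $Y$ be the homotopy colimits of the sequences
\[
\unit\xto{f_1}x_1\xto{1\otimes f_2}x_1\otimes x_2\to\cdots
\qquad\text{and}\qquad
\unit\xto{g_1^\vee}y_1^\vee\xto{1\otimes g_2^\vee}y_1^\vee\otimes y_2^\vee\to\cdots.
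\]
Then $\bar X$ and $\bar Y$ are the colimits of the corresponding sequences in~$\AB$. The dual of $\bar f_1\otimes\dots\otimes\bar f_r$ has image $K_1\cdots K_r\neq0$. As $\bunit$ is finitely presented, the map $\bunit\to\bar X$ is non-zero. In the same way $\bar Y\neq0$. On the other hand, $f_i\otimes g_i^\vee$ is adjoint to $f_ig_i=0$. So $\bar X\otimes\bar Y$ is the colimit of a sequence of zero maps, and~(ii) fails.

(iii)$\Rightarrow$(i). Suppose that $\cB\notin\Supp(X)$, and let $u$ be an element of~$X$. By Theorem~\ref{Thm:generation} and Proposition~\ref{Prop:nil}, the ideal $\Ker(\bar u)$ has zero annihilator. So $DJ\neq0$ for some finite ideal $J\subseteq\Ker(\bar u)$. By~(iii) we get $D\subseteq J\subseteq\Ker(\bar u)$.

By adjunction, it follows that $D\otimes\bar c\to\bar X$ is zero for every map $c\to X$ with $c$ compact. The images of the maps $\bar c\to\bar X$ cover~$\bar X$, so $D\otimes\bar X\to\bar X$ is zero. That map is a monomorphism by flatness, hence $D\otimes\bar X=0$. The objects $M\in\AB\fp$ with $M\otimes\bar X=0$ thus form a non-zero Serre $\otimes$-ideal. It contains~$\bunit$, so $\bar X=0$.
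\end{proof}

\begin{Exa}
\label{Exa:criterion}
Condition~(iii) holds if $\gm$ is nilpotent: take $D=\Ann(\gm)$. It also holds if the finite ideals are totally ordered. Indeed, we may assume $\gm\neq0$. The last non-zero power $D$ of a non-zero proper finite ideal satisfies $D^2=0$, and for every finite $J$ we have $J\subseteq D$ or $D\subseteq J$.
\end{Exa}

\begin{Exa}
\label{Exa:fields}
Let $F\colon\cT\to\cS$ be a geometric functor, and suppose that every object of~$\cS$ is a coproduct of compact objects. This holds if $\cS$ is a tt-field in the sense of~\cite{BKS19}. Then $\gm_\cB$ is nilpotent for every $\cB=\Spch(F)(\cC)$ in the image of $\Spch(F)$.

To see this, recall from~\cite[Recollection~2.1]{Bal20b} that every injective $\cS^c$-module has the form~$\hat Z$. So every subobject of $\hunit_\cS$ is the kernel of a map $\hunit_\cS\to\hat Z$, and this map factors through a compact direct summand of~$Z$. Hence $\gm_\cC$ is finite, and so it is nilpotent. Since $\gm_\cB$ is a union of nilpotent ideals, $\bar F(\gm_\cB)\subseteq\gm_\cC$, and $\gm_\cB$ is nilpotent too. This recovers the agreement of the two supports when there are enough tt-fields~\cite{BHSZ}.
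\end{Exa}

\section{Nilpotent objects}
\label{sec:nilpotent}

\begin{Hyp}
\label{Hyp:model}
In this section, $\cT$ is the homotopy category of a presentably symmetric monoidal stable $\infty$-category~$\cM$.
\end{Hyp}

A square-zero map can survive in a residue field; see Appendix~\ref{app:example}. We are going to show that a tensor product of three such maps never does. The proof takes place in a universal example, as in~\cite{BHR}. There the obstruction groups vanish by a connectivity estimate, in the spirit of Burklund's work~\cite{Bur22}.

\begin{Cons}
A \emph{matching} of a finite set $N$ is a set of pairwise disjoint directed edges, that is, of ordered pairs of distinct elements of~$N$. It is \emph{perfect} if it covers~$N$. The matchings form a simplicial complex. Let $K(N)$ be its augmented integral chain complex, graded so that the matchings with $j$ edges sit in degree~$j$.
\end{Cons}

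The following is a directed version of a bound of Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c~\cite{BLVZ}. We include the short proof.

\begin{Lem}
\label{Lem:matching}
We have $H_j(K(N))=0$ whenever $3j<|N|-1$.
\end{Lem}

\begin{proof}
We induct on~$|N|$. There is nothing to prove if $|N|\leq1$. Otherwise fix an edge~$e$, and call an edge \emph{bad} if it meets $e$ and differs from~$e$. Filter $K(N)$ by the number of bad edges in a matching, which is $0$, $1$ or~$2$.

The matchings without bad edges form a cone with apex~$e$, so the bottom piece is acyclic. The next piece is a direct sum of complexes $K(N')[1]$, one for each bad edge, where $N'$ consists of the elements lying neither in $e$ nor in that edge. Here $|N|-3\leq|N'|\leq|N|-2$. Likewise, the top piece is a direct sum of complexes $K(N'')[2]$ with $|N''|=|N|-4$. If $3j<|N|-1$, then $3(j-1)<|N'|-1$ and $3(j-2)<|N''|-1$. By induction, no piece has homology in degree~$j$.
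\end{proof}

\begin{Cons}
\label{Cons:A}
Let $\cU$ be the $\infty$-category of spectrum-valued presheaves on the groupoid of finite sets, with the Day convolution
\[
(M\otimes M')(N)=\bigoplus_{N=N_1\sqcup N_2}M(N_1)\otimes M'(N_2).
\]
It is the free presentably symmetric monoidal stable $\infty$-category on one object~$\by$, namely the presheaf represented by a singleton; see~\cite[\S\,4.8.1]{HA}. The mapping spectrum from $\by\potimes{a}$ to~$M$ is the value of $M$ on a set with $a$ elements. Write $\Sym$ for the free commutative algebra functor, and form the pushout of commutative algebras
\[
A=\Sym(\by)\otimes_{\Sym(\by\otimes\by)}\unit.
\]
The two maps are induced by the multiplication $\by\otimes\by\to\Sym(\by)$ and by the zero map $\by\otimes\by\to\unit$.
\end{Cons}

The link between Koszul complexes and matching complexes in the next proof is classical; see Reiner--Roberts~\cite{RR00}.

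\begin{Lem}
\label{Lem:A}
We have $\pi_j(A(N))=0$ whenever $3j<|N|-1$.
\end{Lem}

\begin{proof}
Symmetric groups act freely on sets of bijections. Hence the value of $\Sym(\by)$ on~$N$ is the sphere spectrum, and the value of $\Sym(\by\otimes\by)$ on~$N$ is a sum of sphere spectra indexed by the perfect matchings of~$N$. In particular $A(N)$ is connective. By the Hurewicz theorem and Lemma~\ref{Lem:matching}, it suffices to identify its integral homology with that of~$K(N)$.

After tensoring with~$\bbZ$, the two free algebras become discrete algebras $S$ and~$P$. Here $S(N)=\bbZ$, the group $P(N)$ is free on the perfect matchings of~$N$, and $P\to S$ sends each of them to~$1$. Let $\Lambda_j(N)\subseteq K(N)_j$ be spanned by the perfect matchings with $j$ edges. Consider the Koszul complex $P\otimes\Lambda_\bullet$ of $P$-modules, whose differential moves one edge from $\Lambda_\bullet$ to~$P$. Its value on~$N$ is the direct sum, over the perfect matchings of~$N$, of the augmented chain complex of the simplex on the set of edges. This is acyclic unless $N$ is empty. So $P\otimes\Lambda_\bullet$ resolves the unit.

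All values of $\Lambda_j$ are free abelian groups. Therefore $\bbZ\otimes A$ is computed by $S\otimes_P(P\otimes\Lambda_\bullet)=S\otimes\Lambda_\bullet$, and the value of this complex on~$N$ is~$K(N)$.
\end{proof}

\begin{Prop}
\label{Prop:three}
Under Hypothesis~\ref{Hyp:model}, let $g_i\colon y_i\to\unit$ be maps in~$\cT^c$ with $g_i\otimes g_i=0$, for $i=1,2,3$. Then $g=g_1\otimes g_2\otimes g_3$ vanishes in~$\AB$ for every $\cB\in\SpchT$.
\end{Prop}

\begin{proof}
Put $y=y_1\otimes y_2\otimes y_3$ and complete $g$ to a triangle~\eqref{eq:triangle}. For $n\geq1$, let $\mu_n\colon W_n\to\unit$ be the fiber of $f\potimes{n}\colon\unit\to x\potimes{n}$. We claim that
\begin{equation}
\label{eq:mu}
\mu_n\otimes\mu_n=0\qquad\text{for all }n\geq1.
\end{equation}
Granting this, suppose that $\bar g\neq0$ in some~$\AB$. Then $\im(\bar f^\vee)=\Ann(\im(\bar g))$ is a proper finite ideal, so $\bar f\potimes{n}=0$ for some~$n$ by Proposition~\ref{Prop:nil}. Thus $\bar\mu_n$ is an epimorphism onto~$\bunit$. So is $\bar\mu_n\otimes\bar\mu_n$, which contradicts~\eqref{eq:mu}.

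To prove~\eqref{eq:mu}, let $\cU_3$ be the $\infty$-category of spectrum-valued presheaves on triples of finite sets. It is free on three objects $\by_1,\by_2,\by_3$. It contains a copy $A_i$ of the algebra $A$ for each~$\by_i$, and $R=A_1\otimes A_2\otimes A_3$ satisfies
\[
R(N_1,N_2,N_3)=A(N_1)\otimes A(N_2)\otimes A(N_3).
\]
Let $\Phi\colon\cU_3\to\cM$ be the colimit-preserving symmetric monoidal functor with $\Phi(\by_i)=y_i$. The map $g_i$ and a nullhomotopy of $g_i\otimes g_i$ define an algebra map $\Phi(A_i)\to\unit$. Extension of scalars along $\Phi(R)\to\unit$ yields an exact symmetric monoidal functor $\Mod_R(\cU_3)\to\cM$. It sends the canonical map $R\otimes\by_i\to R$ to~$g_i$. It is therefore enough to prove~\eqref{eq:mu} for these canonical maps, in $\Mod_R(\cU_3)$. We keep the notation $y$, $x$ and $W_n$ there.

Since $x$ is an extension of $\Sigma y$ by the unit, $W_n$ is a finite iterated extension of objects $\Sigma^{a-1}y\potimes{a}$ with $a\geq1$. Hence $W_n\otimes W_n$ is a finite iterated extension of objects $\Sigma^{a-2}y\potimes{a}$ with $a\geq2$. If $|N|=a$, then the group of maps from $\Sigma^{a-2}y\potimes{a}$ to the unit~$R$ is
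\[
\pi_{a-2}\big(A(N)\otimes A(N)\otimes A(N)\big).
\]
By Lemma~\ref{Lem:A}, this triple tensor product has no homotopy below degree $a-1$. So every map from $W_n\otimes W_n$ to the unit is zero.
\end{proof}

\begin{Thm}
\label{Thm:square}
Under Hypothesis~\ref{Hyp:model}, we have $\Suppn(X\otimes X)=\Suppn(X)$ for every $X\in\cT$. In particular, every $\otimes$-nilpotent object has empty naive support.
\end{Thm}

\begin{proof}
Fix $\cB$ and suppose that $\bar X\otimes\bar X=0$. We must show that $\bar X=0$. Note that $\bar X$ embeds in $\bar X\otimes\bar E_\cB$, and that $(X\otimes\EB)\potimes{2}=0$. Replacing $X$ by $X\otimes\EB$, we may assume that $X\otimes X=0$ in~$\cT$.

Let $u\colon\unit\to Z=c\otimes X$ be any element of~$X$. Write $\hat Z$ as a filtered colimit of objects $\hat x$ with $x$ compact. The colimit of the objects $\hat x\otimes\hat x$ is $\hat Z\otimes\hat Z=0$. As $\hunit$ is finitely presented, $u$ factors as $\unit\xto{f}x\xto{v}Z$ with $x$ compact and $f\otimes f=0$. Let $u'\colon\unit\to x^\vee\otimes Z$ be adjoint to~$v$. This is again an element of~$X$, and $u$ is the composite of $f\otimes u'$ with the evaluation.

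Doing this three times, we see that $u$ factors through $f_1\otimes f_2\otimes f_3\otimes u'''$, where the $f_i$ are maps in $\cT^c$ with $f_i\otimes f_i=0$. Proposition~\ref{Prop:three}, applied to the duals of the~$f_i$, gives $\bar u=0$. So $\bar c\to\bar X$ is zero for every map $c\to X$ with $c$ compact, and $\bar X=0$.
\end{proof}

\begin{Cor}
Under Hypothesis~\ref{Hyp:model}, if the objects $\EB$ together generate $\cT$ as a localizing $\otimes$-ideal, then $\cT$ has no non-zero $\otimes$-nilpotent object.
\end{Cor}

\begin{proof}
If $X$ is $\otimes$-nilpotent, then $X\otimes\EB=0$ for all~$\cB$. Hence $X\otimes-$ vanishes on the localizing $\otimes$-ideal generated by the~$\EB$, which contains~$\unit$.
\end{proof}

\begin{Rem}
The proof of Theorem~\ref{Thm:square} does not extend to a pair of objects with $X\otimes Y=0$. That case leads to relations $g\otimes g'=0$ between two different maps, and such a relation gives no connectivity when one map occurs far more often than the other. Whether condition~(iii) of Theorem~\ref{Thm:naive} can fail remains open.
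\end{Rem}

\appendix

\section{An ultraproduct of stable categories}
\label{app:example}

We now show that the conditions of Theorem~\ref{Thm:dichotomy} can fail. For ultraproducts of $\infty$-categories we refer to~\cite[\S\,3]{BSS20}. Levy~\cite{Lev23} has used ultraproducts together with the stable categories of cyclic groups, for a different purpose.

\begin{Cons}
\label{Cons:ultra}
For a prime~$p$, the stable category $\stab(\bbF_pC_p)$ is the homotopy category of a small, idempotent-complete, rigid stably symmetric monoidal $\infty$-category. Form the ultraproduct of these $\infty$-categories along a non-principal ultrafilter on the set of primes, and let $\cT$ be the homotopy category of its Ind-completion. Then $\cT$ is a non-zero big tt-category, and $\cT^c$ is the ultraproduct of the categories $\stab(\bbF_pC_p)$. Objects, maps and triangles of~$\cT^c$ are thus given by sequences indexed by~$p$, and identities are tested for almost all~$p$ in the sense of the ultrafilter.

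Write $\bbF_pC_p=\bbF_p[t]/t^p$, where $1+t$ generates~$C_p$, and put $[i]=\bbF_p[t]/t^i$. For $0\leq a\leq p-1$, let $f_a\colon\unit\to[a+1]$ send $1$ to~$t^a$. Note that $f_b$ factors through $f_a$ when $a\leq b$, and that $f_{p-1}$ is stably zero. For two maps out of~$\unit$, write $f\sim f'$ if each factors through the other.
\end{Cons}

\begin{Lem}
\label{Lem:Cp}
The following hold in $\stab(\bbF_pC_p)$.
\begin{enumerate}[\rm(a)]
\item
Every map $f\colon\unit\to M$ satisfies $f\sim f_a$ for some~$a$.
\item
We have $f_a\otimes f_b\sim f_{a+b}$ if $a+b\leq p-1$, and $f_a\otimes f_b=0$ if $a+b\geq p-1$.
\item
The fiber of $f_b$ is isomorphic to the dual of $f_{p-1-b}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Decompose $M$ as a sum of modules~$[i]$. Each component of~$f$ is a scalar multiple of some~$f_a$. Take the least $a$ that occurs with a non-zero scalar, or $a=p-1$ if there is none.

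(b) On $[a+1]\otimes[b+1]=\bbF_p[t_1,t_2]/(t_1^{a+1},t_2^{b+1})$, the element $t$ acts as $t_1+t_2+t_1t_2$. So $t^{a+b+1}$ acts as zero and $t^{a+b}\cdot1=\binom{a+b}{a}t_1^at_2^b$. If $a+b\leq p-1$, the binomial coefficient is a unit. Then $1$ generates a copy of $[a+b+1]$ with socle spanned by $t_1^at_2^b$. This copy is a direct summand, because $\bbF_p[t]/t^{a+b+1}$ is self-injective. This proves the first claim. If $a+b\geq p-1$, then $f_a\otimes f_b$ factors through $f_a\otimes f_{p-1-a}\sim f_{p-1}=0$.

(c) There is an exact sequence $0\to[p-b]\to\unit\oplus[p]\to[b+1]\to0$ with maps $1\mapsto(1,t^b)$ and $(\lambda,m)\mapsto\lambda t^b-m$. As $[p]$ is projective, the fiber of $f_b$ is the projection $[p-b]\to\unit$. Its dual is the inclusion of the socle of $[p-b]^\vee\cong[p-b]$.
\end{proof}

\begin{Thm}
\label{Thm:example}
Let $\cT$ be as in Construction~\ref{Cons:ultra}. For every $\cB\in\SpchT$, the ideal $\gm_\cB$ is not nilpotent, and so $\cB'\neq\Loc(\cB)$. Nevertheless, $\Supp=\Suppn$ on~$\cT$.
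\end{Thm}

\begin{proof}
Let $n\geq1$. Put $a_p=\lfloor(p-1)/2n\rfloor$, and let $f$ be the map in~$\cT^c$ given by the sequence $(f_{a_p})_p$. For $p>4n$ we have $4na_p\geq p-1$. So $f\potimes{4n}=0$ by Lemma~\ref{Lem:Cp}\,(b), and the ideal $K=\im(\bar f^\vee)$ lies in~$\gm_\cB$.

Next, $f\potimes{n}\sim f'$, where $f'$ is given by $(f_{na_p})_p$. Let $g$ be the fiber of~$f'$. Since $na_p\leq(p-1)/2$, parts~(b) and~(c) of Lemma~\ref{Lem:Cp} give $g\otimes g=0$. Thus $\bar g$ is not an epimorphism onto~$\bunit$, and so $\bar f'\neq0$. This means that $K^n\neq0$. As $n$ was arbitrary, $\gm_\cB$ is not nilpotent, and Theorem~\ref{Thm:dichotomy} applies.

Finally, given two maps out of~$\unit$ in $\stab(\bbF_pC_p)$, one factors through the other by Lemma~\ref{Lem:Cp}\,(a). This property passes to the ultraproduct. Hence the finite ideals of $\AB$ are totally ordered, and we conclude by Example~\ref{Exa:criterion} and Theorem~\ref{Thm:naive}.
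\end{proof}

\begin{Rem}
By Example~\ref{Exa:fields}, this $\cT$ admits no geometric functor to a tt-field. The non-existence of tt-residue fields is not new; see~\cite{BHR}. The example does show that the equality $\Supp=\Suppn$ is strictly weaker than the equalities $\cB'=\Loc(\cB)$, so it cannot be proved in general by way of the latter.
\end{Rem}

\end{document}
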